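\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CP}{\hat S^{\mathrm{CPSS}}_{\tau}}
\newcommand{\FS}{\hat S^{\mathrm{SS}}_{m,\tau}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title{Error control without shape restrictions:\\
Optimal exponents and constants for Stability Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{SS} showed that if a base procedure selects a variable with probability $\alpha$ on half of the data, then Complementary Pairs Stability Selection with threshold $\tau>1/2$ selects it with probability at most $\alpha^2/(2\tau-1)$. We study both the exponent and the constant in this bound. For every subsample size and every threshold we identify the optimal exponent, with a constant that does not depend on the sample size, assuming only that the observations are independent. For small subsamples this exponent exceeds the best one previously available. For complementary pairs we give a smaller constant, and prove that it is within 15\% of the optimum for every threshold and every number of pairs. Finally, for symmetric procedures and $\tau\geq0.999$, we show that the best constant valid for all numbers of pairs is exactly $1/\tau^2$.
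\end{abstract}

\section{Introduction}

Most algorithms for high-dimensional variable selection come with no finite-sample guarantee on the number of mistakes they make. Stability Selection \citep{MB} supplies one, by running the algorithm on many subsamples and keeping the variables whose selection frequency reaches a threshold $\tau$.

The standard form of the guarantee is Theorem~1 of \citet{SS}. It concerns Complementary Pairs Stability Selection (CPSS), which uses $B$ pairs of disjoint subsamples of size $m=\lfloor n/2\rfloor$ from $n$ independent and identically distributed (i.i.d.) observations. Let $L_\theta$ be the set of variables that the base procedure $\hat S_m$ selects with probability at most $\theta$. Then, for $\tau>1/2$,
\begin{equation}\label{eq:SS}
\E|\CP\cap L_\theta|\leq C\,\theta\,\E|\hat S_m\cap L_\theta|
\end{equation}
holds with $C=1/(2\tau-1)$. The reason is that a variable with selection probability $\alpha$ is retained with probability at most $C\alpha^2$. We call the power of $\alpha$ in such a bound its \emph{exponent}. \citet{BDB} extended the result to $J$ disjoint subsamples of size $\lfloor n/J\rfloor$. Their exponent is $\lceil J\tau\rceil$, and for $J=2$ they recover~\eqref{eq:SS}.

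These results leave open whether the exponent or the constant can be improved without further assumptions on the model. We prove the following.
\begin{enumerate}[(i)]
\item For any subsample size $m$, the optimal exponent is a fractional covering number $\nu_{n,m}(\tau)$. The observations need not be identically distributed, and $m$ may exceed $n/2$. For each $\tau\in(0,1)$ and all large $J$, the exponent exceeds $\lceil J\tau\rceil$ by an amount proportional to $J$ when $m$ is even.
\item For CPSS, the optimal constant in \eqref{eq:SS} lies between $0.85K$ and $K$, where $K=K(B,\tau)\leq1/(2\tau-1)$ is explicit. For $B=50$ and $\tau=0.6$, the constant falls from $5$ to $3.36$, and it cannot fall below $3.33$.
\item For symmetric procedures and $\tau\geq0.999$, \eqref{eq:SS} holds with $C=1/\tau^2$ for all $n$ and $B$, and this is best possible.
\end{enumerate}
Section~\ref{sec:setup} fixes notation, Section~\ref{sec:theory} states the results and Section~\ref{sec:num} compares the constants numerically. All proofs are in the Appendix.

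Smaller error bounds are known under additional hypotheses. These include unimodality or $r$-concavity of the selection frequencies \citep{SS}, and conditions on joint selection across several pairs \citep{MM}. The pairing argument itself remains in use \citep[e.g.][]{NZM}. For general $m$, the inequality of \citet{GLSS} gives the exponent $\tau n/m$. Fractional covers govern the related inequalities of \citet{Finner} and \citet{FK}. The upper bound in (ii) applies an idea that \citet[Section~3.3 of the arXiv version]{RWC} used for knockoffs; our contribution there is the lower bound. When $n=2$, (iii) is a problem about two i.i.d.\ summands of the kind studied by \citet{HS}. Its proof for general $n$ draws on the product test of \citet{HM} and on the leave-one-out stability of bagging \citep{SBW}.

\section{Stability Selection and complementary pairs}\label{sec:setup}

Let $Z=(Z_1,\ldots,Z_n)$ have independent components, and let $1\leq m<n$. For a subset $A$ of $[n]=\{1,\ldots,n\}$ of size $m$, write $\hat S(A)\subseteq\{1,\ldots,p\}$ for the output of the base procedure on $Z_A=(Z_i:i\in A)$. The procedure may be randomised, with fresh randomness at each call. It is \emph{symmetric} if the law of its output does not depend on the order of its inputs. Unless stated otherwise, $A$ is a uniformly random $m$-subset independent of $Z$, and $\hat S_m=\hat S(A)$. We set
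\[
p_{k,m}=\P(k\in\hat S_m),\qquad L_\theta=\{k:p_{k,m}\leq\theta\}.
\]

\begin{defn}[Complete Stability Selection]
Let $\Pi(k)=\P(k\in\hat S_m\mid Z)$. The selected set is $\FS=\{k:\Pi(k)\geq\tau\}$.
\end{defn}

\begin{defn}[CPSS]
Let $m=\lfloor n/2\rfloor$, and draw $B$ pairs of disjoint $m$-subsets uniformly, independently of one another and of $Z$. Let $\hat\Pi_B(k)$ be the proportion of these $2B$ subsamples on which $k$ is selected. The selected set is $\CP=\{k:\hat\Pi_B(k)\geq\tau\}$.
\end{defn}

All our upper bounds are proved one variable at a time. Each therefore has a counterpart for omitted variables with $p_{k,m}>\theta$, as in Theorem~1(ii) of \citet{SS}. It is obtained by taking complements of the selected sets and replacing $(\tau,\theta)$ with $(1-\tau,1-\theta)$.

\section{Theoretical properties}\label{sec:theory}

\subsection{Worst-case bounds for any subsample size}

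For $b\in\mathbb R^n$ write $b(A)=\sum_{i\in A}b_i$. For $\tau\in(0,1]$, define
\[
\nu_{n,m}(\tau)=\min\bigl\{b([n]):b\in[0,\infty)^n,\ \P(b(A)\geq1)\geq\tau\bigr\}.
\]
This is the least fractional covering number of an $m$-uniform hypergraph on $[n]$ with edge density at least $\tau$. It lies in $[1,n/m]$, and it is a left-continuous step function of $\tau$.

\begin{thm}\label{thm:exp}
Suppose only that $Z_1,\ldots,Z_n$ are independent.
\begin{enumerate}[(i)]
\item If $m$ or $n-m$ divides $n$, and $\tau>\tau_*:=\max(m,n-m)/n$, then
\[
\E|\FS\cap L_\theta|\leq\frac{\theta^{n/m-1}}{(\tau-\tau_*)^{n/m}}\,\E|\hat S_m\cap L_\theta|.
\]
\item For any $m$, any $0<\eta<\tau\leq1$ and any $\delta>0$, put $\kappa=\nu_{n,m}(\tau-\eta)/(1+\delta)$ and $C_0=\eta^{-1}e^{1/(\delta\eta)}$. Then $\P(k\in\FS)\leq(C_0\,p_{k,m})^\kappa$ for every $k$. Hence, if $\kappa\geq1$,
\[
\E|\FS\cap L_\theta|\leq C_0^\kappa\,\theta^{\kappa-1}\,\E|\hat S_m\cap L_\theta|.
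\]
\item For all $n,m,\tau$ and $\theta\in(0,1)$, there is an example with $p_{k,m}\leq\theta$ and $\P(k\in\FS)\geq\theta^{\nu_{n,m}(\tau)}$. For fixed $n$ and $m$, there are i.i.d.\ examples attaining $\theta^{\nu_{n,m}(\tau)+o(1)}$ as $\theta\to0$.
\end{enumerate}
\end{thm}

Since $\nu_{n,m}(\tau-\eta)=\nu_{n,m}(\tau)$ for small $\eta$, parts (ii) and (iii) show that the supremum of the valid exponents is $\nu_{n,m}(\tau)$. For fixed $n$ and $m$, one can also reach this exponent by combining the inequality of \citet{Finner} with a union bound over hypergraphs, at a cost of up to $2^{\binom nm}$. The point of (ii) is that $C_0$ depends on neither $n$ nor $m$.

With $m=n/2$, part (i) gives the rate in \eqref{eq:SS} for data that are not identically distributed, as in fixed-design regression. With $m=3n/4$, where there are no disjoint pairs, it gives the exponent $4/3$ for all $\tau>3/4$.

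Evaluating $\nu_{n,m}$ is the fractional form of the Erd\H{o}s matching problem \citep{AFH}. Markov's inequality gives $\nu_{n,m}(\tau)\geq\tau n/m$, and averaging over $J$ disjoint subsamples gives $\nu_{n,m}(\tau)\geq\lceil J\tau\rceil$ when $n\geq Jm$. These are the exponents of \citet{GLSS} and \citet{BDB}. Neither is optimal in general.

\begin{prop}\label{prop:nu}
\begin{enumerate}[(i)]
\item Let $m$ be even, $n=Jm$ and $s\in\{0,\ldots,J-1\}$. Then $\nu_{n,m}(\tau)\geq s+1$ whenever
\[
\tau\binom{2J}{2}>\max\left\{\binom{2s+1}{2},\ \binom{2J}{2}-\binom{2J-s}{2}\right\}.
\]
In particular, $\nu_{n,m}(\tau)/J\geq\min\{\sqrt\tau,\,2-2\sqrt{1-\tau}\}-o(1)$ as $J\to\infty$.
\item If $n\to\infty$, $m/n\to\rho\in(0,1)$ and $\tau>1-0.14(1-\rho)$, then $\nu_{n,m}(\tau)\to1/\rho$.
\end{enumerate}
\end{prop}

The minimum in (i) exceeds $\tau$ throughout $(0,1)$; at $\tau=0.64$ it is $0.8$. Already for $J=8$, the exponents at $\tau=0.6$ and $0.7$ are at least $6$ and $7$, whereas those of \citet{BDB} are $5$ and $6$. Part (ii) shows that at $\tau=0.9$ the largest conceivable exponent, $n/m$, is attained asymptotically whenever $\rho\leq1/4$.

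\subsection{Improved constants for complementary pairs}

In this subsection and the next, the data are i.i.d.\ and $m=\lfloor n/2\rfloor$. For even $n$ and $\tau>1/2$ the exponent $2$ is optimal, so we turn to the constant. Let $C^*(B,\tau)$ be the least $C$ for which \eqref{eq:SS} holds for all $n$, $p$ and $\theta$, all distributions and all symmetric procedures. Put
\[
r=\lceil B(2\tau-1)\rceil,\qquad T(u)=\P\{\Bin(B,u)\geq r\},\qquad K(B,\tau)=\sup_{0<u\leq1}\frac{T(u)}{u}.
\]

\begin{thm}\label{thm:B}
Let $B\geq1$ and $\tau\in(1/2,1]$.
\begin{enumerate}[(i)]
\item For every base procedure, symmetric or not, \eqref{eq:SS} holds with $C=K(B,\tau)$. Moreover $K(B,\tau)\leq1/(2\tau-1)$, strictly if $2\leq r\leq B-1$.
\item $C^*(B,\tau)\geq0.85\,K(B,\tau)$.
\end{enumerate}
\end{thm}

\subsection{The exact constant at high thresholds}

By the law of large numbers, $K(B,\tau)\to1/(2\tau-1)$ as $B\to\infty$. One might therefore expect $1/(2\tau-1)$ to be the best constant that is free of $B$. This is not so.

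\begin{thm}\label{thm:sharp}
Let $\tau\in[0.999,1]$. For all $n\geq2$, all $B\geq1$ and every symmetric base procedure,
\[
\E|\CP\cap L_\theta|\leq\frac{\theta}{\tau^2}\,\E|\hat S_m\cap L_\theta|.
\]
The constant is optimal: $\sup_B C^*(B,\tau)=1/\tau^2$.
\end{thm}

Any procedure becomes symmetric, with the same selection probabilities, if each subsample is passed to it in random order. The theorem says that the worst case is a procedure that ignores the data and selects a variable with probability just above $\tau$.

Some restriction on $\tau$ is necessary. Lemma~\ref{lem:ex} below, with $a=2/3$ and $s=1$, gives $\sup_BC^*(B,\tau)\geq3/2$ for all $\tau\in(1/2,5/6)$. The conclusion is thus false for $\sqrt{2/3}<\tau<5/6$. We do not know the exact constant for $5/6\leq\tau<0.999$.

\subsection{Which bound to use in practice}

For CPSS, we recommend replacing $1/(2\tau-1)$ by $K(B,\tau)$, which requires only a one-dimensional maximisation. The gain from Theorem~\ref{thm:sharp} is numerically tiny, and its interest is that it is exact.

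Theorem~\ref{thm:exp} concerns the complete frequencies $\Pi(k)$. Suppose instead that $\hat\Pi(k)$ is an average over $B$ independent rounds, each consisting of a uniformly drawn subsample, pair or partition. Hoeffding's inequality, applied conditionally on $Z$, gives
\[
\P\{\hat\Pi(k)\geq\tau+t\}\leq\P\{\Pi(k)\geq\tau\}+e^{-2Bt^2},\qquad t>0.
\]
So a number of rounds of order $\kappa\log(1/\theta)$ suffices for the rate $\theta^\kappa$. Some averaging is needed, since for a single partition of i.i.d.\ data the exponent $\lceil J\tau\rceil$ is exact. The constant $C_0$ is large, and at moderate $\theta$ the bound of \citet{BDB} may still be smaller.

\section{Numerical properties}\label{sec:num}

Table~\ref{tab} compares the constants at the customary value $B=50$. Our entries are evaluations of binomial tails and involve no simulation. The upper and lower bounds are much closer than Theorem~\ref{thm:B}(ii) guarantees. The last row lies below our lower bound, so at these thresholds the unimodal bound of \citet{SS} is false without its shape restriction.

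\begin{table}[htb]
\centering
\begin{tabular}{lccccc}
\hline
$\tau$ & 0.55 & 0.6 & 0.7 & 0.8 & 0.9\\
\hline
$1/(2\tau-1)$ & 10.00 & 5.00 & 2.50 & 1.67 & 1.25\\
$K(50,\tau)$, rounded up & 6.13 & 3.36 & 1.89 & 1.37 & 1.11\\
Lower bound on $C^*(50,\tau)$ & 6.12 & 3.33 & 1.88 & 1.30 & 1.09\\
Constant under unimodality & 5.56 & 2.63 & 1.28 & 0.82 & 0.43\\
\hline
\end{tabular}
\caption{Constants in \eqref{eq:SS} for $B=50$. The lower bounds use Lemma~\ref{lem:ex} with $(a,s)$ equal to $(a_{20},1)$, $(a_5,1)$, $(a_1,1)$, $(1,0.86)$ and $(1,0.95)$ respectively.}\label{tab}
\end{table}

\appendix
\section{Appendix}

Throughout, we fix $k$ and write $\alpha=p_{k,m}$. A bound $C\alpha^\kappa$, with $\kappa\geq1$, on the probability of retaining $k$ sums over $L_\theta$ to at most $C\theta^{\kappa-1}\E|\hat S_m\cap L_\theta|$. It is therefore enough to prove bounds of this form. A subscript $A$ denotes averaging over $A$ alone. We will use the variance bound for sampling without replacement,
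\begin{equation}\label{eq:var}
\Var_A c(A)\leq\frac{m(n-m)}{n(n-1)}\sum_{i=1}^n c_i^2,\qquad c\in\mathbb R^n.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:exp}}

We begin with a change of measure, which is a pointwise version of the chain rule argument behind Shearer's entropy inequality. Let $F$ be an event determined by $Z$, with $\beta=\P(F)>0$, and let $Q=\P(\cdot\mid F)$. Put $M_i=\P(F\mid Z_1,\ldots,Z_i)$. Let $f_i=M_i/M_{i-1}$ if $M_{i-1}>0$, and $f_i=1$ otherwise. Then $Q$-almost surely the numbers $a_i=\log f_i$ are finite, and
\[
a([n])=\Lambda:=\log(1/\beta).
\]

\begin{lemma}\label{lem:com}
\begin{enumerate}[(i)]
\item For any fixed $A\subseteq[n]$ and any $g\geq0$, we have $\E_Q\{g(Z_A)e^{-a(A)}\}\leq\E g(Z_A)$.
\item Let $c_i=\min(a_i,1)$. Then $\E_Q(c_i\mid Z_1,\ldots,Z_{i-1})\geq0$ and $\sum_i\E_Qc_i^2\leq e\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\prod_if_i=1/\beta$ almost surely on $F$, the left-hand side is at most $\E\{g(Z_A)\prod_{i\notin A}f_i\}$. The function $f_i$ depends only on $Z_1,\ldots,Z_i$ and has integral one over $Z_i$. Fix $Z_A$ and integrate out the other coordinates in decreasing order of index.

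(ii) Under $Q$, the conditional law of $Z_i$ given its predecessors has density $f_i$ with respect to its original law. Hence $\E_Q(e^{-a_i}\mid Z_1,\ldots,Z_{i-1})\leq1$. The first claim now follows from $c_i\geq1-e^{-a_i}$. For the second, we use
\[
\min(x,1)^2\leq e\,(x-1+e^{-x}),\qquad x\in\mathbb R.
\]
For $x\leq1$ this holds because $(x-1+e^{-x})/x^2=\int_0^1(1-y)e^{-xy}\,dy$ is decreasing and equals $1/e$ at $x=1$. For $x\geq1$ the right-hand side is increasing. Thus $\E_Qc_i^2\leq e\,\E_Qa_i$, and we sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $\rho=m/n$ and $h_A=\P(k\in\hat S(A)\mid Z,A)$, which for fixed $A$ is a function of $Z_A$. Take $F=\{\Pi(k)\geq\tau\}=\{\E_Ah_A\geq\tau\}$; we may assume that $\beta>0$. Averaging Lemma~\ref{lem:com}(i) over $A$ gives
\begin{equation}\label{eq:key}
\alpha\geq\E_Q\E_A\{h_Ae^{-a(A)}\}.
\end{equation}

(i) If $m$ divides $n$, every partition of $[n]$ into $m$-sets has a part $A$ with $a(A)\leq\rho\Lambda$. If $n-m$ divides $n$, every partition into $(n-m)$-sets has a part whose complement $A$ satisfies the same inequality. In either case, averaging over partitions gives $\P_A\{a(A)>\rho\Lambda\}\leq\tau_*$. By \eqref{eq:key}, $\alpha\geq(\tau-\tau_*)\beta^\rho$, as required.

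(ii) Write $\nu=\nu_{n,m}(\tau-\eta)$, $x=\Lambda/\nu$ and $b_i=a_i-c_i\geq0$. We have $\P_A\{b(A)>b([n])/\nu\}<\tau-\eta$, since otherwise a multiple of $b$ would be feasible in the definition of $\nu$ and have sum less than $\nu$. Let $\bar\E=\E_Q\E_A$. It follows that the weight
\[
w=h_A\one\{b(A)\leq b([n])/\nu\}\in[0,1]
\]
satisfies $\bar\E w\geq\eta$. Now put
\[
N=\sum_{i=1}^n\{c_i-\E_Q(c_i\mid Z_1,\ldots,Z_{i-1})\},\qquad
R=\{c(A)-\rho\,c([n])\}-(1/\nu-\rho)N.
\]
Lemma~\ref{lem:com}(ii) gives $N\leq c([n])$ and $\E_QN^2\leq e\Lambda$. As $0\leq1/\nu-\rho\leq1$, on $\{w>0\}$ we have
\[
a(A)\leq x+c(A)-c([n])/\nu\leq x+R.
\]
The first term of $R$ has mean zero given $Z$, so the two terms are orthogonal. By \eqref{eq:var} and Lemma~\ref{lem:com}(ii),
\[
\bar\E R^2\leq\{\rho+(1/\nu-\rho)^2\}e\Lambda\leq ex.
\]
We apply \eqref{eq:key}, then Jensen's inequality with weight $w$, and then the Cauchy--Schwarz inequality:
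\[
\alpha\geq e^{-x}\,\bar\E(we^{-R})
\geq e^{-x}(\bar\E w)\exp\Bigl\{-\frac{\bar\E(wR)}{\bar\E w}\Bigr\}
\geq\eta\exp\bigl(-x-\sqrt{ex/\eta}\bigr).
\]
Finally, $\sqrt{ex/\eta}\leq\delta x+e/(4\delta\eta)\leq\delta x+1/(\delta\eta)$. Hence $C_0\alpha\geq e^{-(1+\delta)x}=\beta^{1/\kappa}$.

(iii) Let $b$ attain $\nu_{n,m}(\tau)$, let $Y_1,\ldots,Y_n$ be i.i.d.\ uniform on $[0,1]$, and set $Z_i=(i,Y_i)$. Select $k$ on $A$ if $b(A)\geq1$ and $Y_i\leq\theta^{b_i}$ for all $i\in A$. Then $\alpha\leq\theta$. The event that $Y_i\leq\theta^{b_i}$ for all $i\in[n]$ has probability $\theta^{\nu_{n,m}(\tau)}$, and on it $\Pi(k)\geq\tau$.

For an i.i.d.\ example, take $Z_i=Y_i$ and select $k$ when $\prod_{i\in A}Y_i\leq y$. The same reasoning gives $\beta\geq y^{\nu_{n,m}(\tau)}$, while $\alpha=y\sum_{j<m}\log^j(1/y)/j!=y^{1-o(1)}$ as $y\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nu}}

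Let $b$ be feasible in the definition of $\nu_{n,m}(\tau)$.

(i) Partition $[n]$ at random into $2J$ blocks of size $m/2$, and join two blocks if their union $A$ has $b(A)\geq1$. For some partition, this graph has at least $\tau\binom{2J}2$ edges. By \citet{EG}, a graph on $N\geq2s+1$ vertices without $s+1$ disjoint edges has at most $\max\{\binom{2s+1}2,\binom N2-\binom{N-s}2\}$ edges. Our graph therefore has $s+1$ disjoint edges, and so $b([n])\geq s+1$. If $s/J\to x$, the condition becomes $\tau>\max\{x^2,1-(1-x/2)^2\}$, which gives the asymptotic statement.

(ii) We use the inequality of \citet{Feige} with the constant of \citet{Garnett}: a sum $X$ of independent non-negative random variables, each with mean at most one, satisfies $\P(X<\E X+1)\geq0.14$.

Choose $\rho'>\rho$ with $0.14(1-\rho')>1-\tau$, and let $A'$ contain each index independently with probability $\rho'$. We may assume that $b_1$ is the largest weight. Apply the inequality to $b_i\one\{i\in A'\}/(\rho'b_1)$, $i\geq2$, and intersect with the event $1\notin A'$. This gives
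\[
\P\{b(A')<\rho'\,b([n])\}\geq0.14(1-\rho').
\]
Since $\P(|A'|\geq m)\to1$, we can couple $A$ and $A'$ so that $\P(A\subseteq A')\to1$. For large $n$, uniformly in $b$, we obtain $\P\{b(A)<\rho'b([n])\}>1-\tau$. Feasibility then forces $b([n])>1/\rho'$. Let $\rho'\downarrow\rho$, and recall that $\nu_{n,m}\leq n/m$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:B}}

Two lemmas are needed for the lower bound. Let $S_{u,v}$ be a sum of $B$ i.i.d.\ random variables that equal $1$, $-1$ and $0$ with probabilities $u+v$, $v$ and $1-u-2v$. Write $a_j=\binom{2j}{j}4^{-j}$.

\begin{lemma}\label{lem:ex}
Let $a=a_j$ for some $j\geq0$, or $a=m/(2m-1)$ for some $m\geq2$. For $s\in[1/2,1]$, put $u=a(2s-1)$ and $v=a(1-s)^2$. Then
\[
C^*(B,\tau)\geq\frac{\P(S_{u,v}\geq r)}{u+v}.
\]
\end{lemma}

\begin{proof}
Take $n=2m$, $p=1$, $\theta=\alpha$ and $0\leq j\leq m$. Each observation is marked with probability $y$. Select the variable if the subsample has more than $j$ marks, and with probability $s$ if it has exactly $j$. As $y\to0$, we have $\alpha\sim s\binom mjy^j$, and the full sample has exactly $2j$ marks with probability asymptotic to $\binom{2m}{2j}y^{2j}$.

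On that event, a pair splits the marks evenly with probability $a=\binom mj^2/\binom{2m}{2j}$. Otherwise exactly one of its halves selects. A pair therefore gives two selections with probability $as^2=u+v$, and none with probability $v$. It follows that $2B\hat\Pi_B-B$ has the conditional law of $S_{u,v}$, and
\[
\liminf_{y\to0}\frac{\P(\hat\Pi_B\geq\tau)}{\alpha^2}\geq\frac{\P(S_{u,v}\geq r)}{as^2}.
\]
For $j=1$ we have $a=m/(2m-1)$, and for fixed $j$ we have $a\to a_j$ as $m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:comp}
If $0<u<1$, $v\geq0$ and $\sqrt v+\sqrt{u+v}\leq1$, then
\[
\P(S_{u,v}\geq r)\geq T(u)-\frac1\pi\log\Bigl(1+\frac{2v}{u(1-u)}\Bigr).
\]
\end{lemma}

\begin{proof}
For $x\in[0,v]$, a summand of $S_{u,x}$ has variance $\sigma_x^2=u(1-u)+2x$. By hypothesis, the polynomial $x+(1-u-2x)z+(u+x)z^2$ has real roots, so the summand is a shifted sum of two independent Bernoulli variables. In particular $\sigma_x^2\leq1/2$.

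The characteristic function of a Bernoulli variable with variance $\sigma^2$ has squared modulus $1-4\sigma^2\sin^2(t/2)$. By the arithmetic--geometric mean inequality, that of our summand has modulus at most $1-2\sigma_x^2\sin^2(t/2)$. Let $f$ be the mass function of the sum of $B-1$ summands. Differentiation and Fourier inversion give
\begin{align*}
\Bigl|\frac{d}{dx}\P(S_{u,x}\geq r)\Bigr|=B|f(r-1)-f(r)|
&\leq\frac{2B}\pi\int_0^\pi\sin(t/2)\{1-2\sigma_x^2\sin^2(t/2)\}^{B-1}dt\\
&\leq\frac{4B}\pi\int_0^1\{1-2\sigma_x^2(1-c)\}^{B-1}dc\leq\frac2{\pi\sigma_x^2}.
\end{align*}
Here we substituted $c=\cos(t/2)$ and used $1-c^2\geq1-c$. Now integrate over $x$, noting that $S_{u,0}\sim\Bin(B,u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) Let $W$ be the conditional probability, given $Z$, that both halves of a pair select $k$. Disjoint subsamples are independent, so $\E W=\alpha^2$. If $\hat\Pi_B(k)\geq\tau$, then at least $r$ pairs select $k$ twice. Given $Z$, the number of such pairs is $\Bin(B,W)$. Hence
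\begin{equation}\label{eq:GT}
G:=\P(k\in\CP\mid Z)\leq T(W)\leq K(B,\tau)W,
\end{equation}
and $\E G\leq K(B,\tau)\alpha^2$. Markov's inequality gives $T(u)/u\leq B/r\leq1/(2\tau-1)$. If $2\leq r\leq B-1$, the first inequality is strict for each $u>0$, and the supremum is attained because $T(u)/u\to0$ as $u\to0$.

(ii) Since $T(1)=1$, it suffices to show that $C^*\geq0.85\,T(u)/u$ whenever $T(u)\geq u$. For $u=1$, use Lemma~\ref{lem:ex} with $a=s=1$.

If $1/2<u\leq2/3$, choose $m\geq2$ with $(m+1)/(2m+1)<u\leq a:=m/(2m-1)$. Then $u/a\geq0.9$, and Lemma~\ref{lem:ex} with $s=1$ gives $C^*\geq T(a)/a\geq0.9\,T(u)/u$.

Otherwise choose $j\geq0$ with $a_{j+1}<u\leq a_j$, and take $a=a_j$ and $s=(1+u/a)/2$. Then $\sqrt v+\sqrt{u+v}=\sqrt a\leq1$. Writing $z=v/u=(a-u)^2/(4au)$ and using $T(u)\geq u$, the two lemmas give
\begin{equation}\label{eq:ratio}
\frac{C^*}{T(u)/u}\geq\frac1{1+z}\Bigl\{1-\frac1{\pi u}\log\Bigl(1+\frac{2z}{1-u}\Bigr)\Bigr\}.
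\end{equation}
If $2/3<u<1$, then $a=1$, $z\leq1/24$ and $2z/(1-u)\leq1/4$. So \eqref{eq:ratio} is at least $\frac{24}{25}(1-\frac3{2\pi}\log\frac54)>0.85$.

If $u\leq1/2$, then $j\geq1$ and $u/a>(2j+1)/(2j+2)$, so $z\leq1/\{8(j+1)(2j+1)\}\leq1/48$. The sequence $(j+1)a_{j+1}$ increases from the value $3/4$ at $j=1$, so also $z/u\leq1/18$. Then \eqref{eq:ratio} is at least $\frac{48}{49}(1-\frac4{18\pi})>0.9$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

We first show that, in an extremal counterexample, the variable is selected with probability close to one, even after conditioning on any one observation. A Poincar\'e inequality then rules this out.

Let $\eps=1-\tau\leq10^{-3}$. Let $h(z_1,\ldots,z_m)\in[0,1]$ be the probability of selecting $k$ on the given inputs; this is a symmetric function. Set
\[
U=\E_Ah(Z_A),\qquad V=1-U,\qquad D=\{V>\eps\},
\]
and define $W$ and $G$ as in \eqref{eq:GT}. All of these are symmetric in $Z_1,\ldots,Z_n$. In Lemmas~\ref{lem:dense} and~\ref{lem:poin} the common law $\mu$ of the observations has finite support, and $u,v$ range over that support. We write $\E_v=\E(\cdot\mid Z_1=v)$, $h_v=h(v,\cdot)$ and $\alpha_v=\E h_v$. Norms and inner products are those of $L^2$ of the relevant power of $\mu$.

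We use the following analysis of the product test, due to \citet{SW}. The optimal bound for $\omega<1/2$, which we do not need, was found by \citet{BJW}.

\begin{thm}[Soleimanifar and Wright]\label{thm:SW}
Let $\mathcal H$ be a finite-dimensional Hilbert space and $\psi\in\mathcal H^{\otimes m}$ a unit vector. Let $\omega$ be the maximum of $|\langle\psi,\phi_1\otimes\cdots\otimes\phi_m\rangle|^2$ over unit vectors $\phi_j$. Let $\mathcal P$ be the orthogonal projection of $\mathcal H^{\otimes2m}$ onto the vectors that are invariant under exchanging factors $j$ and $m+j$, for each $j\leq m$. Then $\|\mathcal P(\psi\otimes\psi)\|^2$ is at most $1-\omega+\omega^2$ if $\omega\geq1/2$, and at most $(2+\omega^2)/3$ otherwise.
\end{thm}

\begin{lemma}\label{lem:dense}
Let $\gamma=0.0021$. If $\E_vW^2>(1-\gamma)\E_vW$ for every $v$, then $\alpha\geq0.982$ and $\alpha_v\geq0.975$ for every $v$.
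\end{lemma}

\begin{proof}
\emph{Step 1: the numbers $\alpha_v$ are nearly equal.}
Let $H=h(Z_1,\ldots,Z_m)h(Z_{m+1},\ldots,Z_{2m})$. Then $W$ is the average of the functions $H_\sigma$ obtained by permuting the $n$ observations. For $x,y\in[0,1]$, let $d(x,y)=x+y-2xy$. This is the probability that independent Bernoulli variables with means $x$ and $y$ differ, so $d$ obeys the triangle inequality and $d(x,y)\geq|x-y|$.

The average of $d(H_\sigma,W)$ over $\sigma$ is $2W(1-W)$. A proportion $2m/n\geq2/3$ of the permutations place $Z_1$ in one of the two factors, and for these $\E_vd(H_\sigma,W)=\E_vd(H,W)$. Hence
\[
\E_vd(H,W)\leq3\gamma\,\E_vW.
\]
Since $\E_vH=\alpha\alpha_v$, it follows that $0<(1-3\gamma)\E_vW\leq\alpha\alpha_v$.

Let $H'$ be obtained from $H$ by exchanging $(Z_2,\ldots,Z_m)$ with $(Z_{m+2},\ldots,Z_{2m})$, and put
\[
q_v=\E_v(HH')=\sum_u\mu(u)\langle h_v,h_u\rangle^2.
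\]
Then $2\alpha\alpha_v-2q_v=\E_vd(H,H')\leq6\gamma\E_vW$. With $\zeta=0.0064>3\gamma/(1-3\gamma)$, this gives
\begin{equation}\label{eq:q}
q_v\geq(1-\zeta)\alpha\alpha_v.
\end{equation}
Now $\langle h_v,h_u\rangle\leq\min(\alpha_u,\alpha_v)$. So $q_v\leq\alpha_v^2$, and thus $\alpha_v\geq(1-\zeta)\alpha$ for all $v$. Consequently $\sum_u\mu(u)(\alpha_u-\alpha)_+=\sum_u\mu(u)(\alpha-\alpha_u)_+\leq\zeta\alpha$. From $\min(\alpha_u,\alpha_v)^2\leq\alpha\alpha_u+(\alpha_u-\alpha)_+\alpha_v$ we then get $q_v\leq\alpha^2+\zeta\alpha\alpha_v$. Together with \eqref{eq:q}, these bounds yield
\begin{equation}\label{eq:av}
(1-\zeta)\alpha\leq\alpha_v\leq\alpha/(1-2\zeta).
\end{equation}

\emph{Step 2: $h$ is close to a product of nearly constant functions.}
The function $W$ is the orthogonal projection of $H$ onto the fully symmetric functions. Therefore
\[
\alpha^2\geq\|h\|^4\geq\|\mathcal PH\|^2\geq\E W^2\geq(1-\gamma)\alpha^2.
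\]
So $\|h\|^2\geq0.9989\alpha$. Theorem~\ref{thm:SW} with $\psi=h/\|h\|$ gives $\omega\geq1/2$ and $\omega(1-\omega)\leq\gamma$, whence $\omega\geq0.9978$.

Let $\Phi=\phi_1\otimes\cdots\otimes\phi_m$ attain $\omega$. As $h\geq0$, we may take each $\phi_j\geq0$. With $\lambda=\langle h,\Phi\rangle$ and $\delta=0.0033$, we have
\[
(1-\delta)\alpha\leq\lambda^2\leq\alpha,\qquad\|h-\lambda\Phi\|^2\leq\delta\alpha.
\]
Let $\Phi_{-j}$ be the product of the factors other than $\phi_j$. Optimality of $\phi_j$ and symmetry of $h$ give $\lambda\phi_j(v)=\langle h_v,\Phi_{-j}\rangle\leq\sqrt{\alpha_v}$. By \eqref{eq:av}, $\phi_j(v)\leq1.01$.

For a lower bound, write $h_u=\lambda\phi_j(u)\Phi_{-j}+g_u$, where $\sum_u\mu(u)\|g_u\|^2\leq\delta\alpha$. Then $\langle h_v,h_u\rangle=\lambda^2\phi_j(v)\phi_j(u)+\langle h_v,g_u\rangle$. Taking norms in $u$ gives $\sqrt{q_v}\leq\lambda^2\phi_j(v)+\sqrt{\delta\alpha\alpha_v}$. By \eqref{eq:q} and \eqref{eq:av}, $\phi_j(v)\geq1-\zeta-\sqrt\delta$. Thus
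\begin{equation}\label{eq:phi}
0.93\leq\phi_j(v)\leq1.01\qquad\text{for all $j$ and $v$.}
\end{equation}

\emph{Step 3: the product itself is nearly constant.}
With $f=\lambda\Phi$,
\begin{equation}\label{eq:flat}
\E\{h(1-f)^2+(1-h)f^2\}=\alpha-\lambda^2\leq0.0034\lambda^2.
\end{equation}
The function $y\sin(2\log y)$ is $\sqrt5$-Lipschitz on $[0,\infty)$ and vanishes at $0$ and $1$. Hence
\[
y^2\{1-\cos(4\log y)\}\leq10\min\{y^2,(1-y)^2\},
\]
and \eqref{eq:flat} gives $\E\{\Phi^2\cos(4\log f)\}\geq0.966$. Put $\chi_j=\E\{\phi_j^2\exp(4\mathrm i\log\phi_j)\}$. By independence, $\prod_j|\chi_j|\geq0.966$. On the other hand,
\[
|\chi_j|^2=1-2\sum_{u,v}\mu(u)\mu(v)\,\phi_j(u)^2\phi_j(v)^2\sin^2\Bigl(2\log\frac{\phi_j(u)}{\phi_j(v)}\Bigr)\leq1-13.5\Var\phi_j.
\]
Here we used \eqref{eq:phi}, the bound $|\sin t|\geq0.99|t|$ for $|t|\leq0.17$, and $xy|\log(x/y)|\geq\min(x,y)|x-y|$.

It follows that $\sum_j\Var\phi_j\leq-2\log(0.966)/13.5<0.00513$. So $(\E\Phi)^2=\prod_j(1-\Var\phi_j)\geq0.99487$, and $\|\Phi-1\|^2=2-2\E\Phi\leq0.0052$. Using \eqref{eq:flat} once more,
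\[
\sqrt{1-\alpha}\leq\|\Phi\sqrt{1-h}\|+\|\Phi-1\|\leq\sqrt{0.0034}+\sqrt{0.0052}<\sqrt{0.018}.
\]
The bound on $\alpha_v$ follows from \eqref{eq:av}.
\end{proof}

\begin{lemma}\label{lem:poin}
If $\alpha\geq0.982$ and $\alpha_v\geq0.975$ for every $v$, then $\E(V^2\one_D)\leq0.49\,\E(V\one_D)$.
\end{lemma}

\begin{proof}
If $n=2$, then $V\leq0.025$ and the claim is clear. Let $n\geq3$. Write $V_i$ for the average of $1-h(Z_A)$ over the sets $A$ not containing $i$. This does not depend on $Z_i$, and $V_i\leq2V$.

We first derive a leave-one-out bound of the type used by \citet{SBW}. Put
\[
c_i=\Cov_A\{1-h(Z_A),\one(i\in A)\}=\frac{n-m}{n}(V-V_i).
\]
Then $\sum_ic_i^2=\Cov_A\{1-h(Z_A),c(A)\}$. The Cauchy--Schwarz inequality and \eqref{eq:var} give
\[
\sum_i(V-V_i)^2\leq\frac{nm}{(n-1)(n-m)}V(1-V)\leq\frac43V(1-V).
\]

Let $\Psi=(V-2\eps)_+$ and $\Psi_i=(V_i-2\eps)_+$. Off $D$, all of these vanish. Let $\Psi^{(j)}$ be the component of order $j$ in the Hoeffding decomposition of $\Psi$ \citep{ES}, and put $w=\|\Psi^{(1)}\|^2$. Then
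\begin{equation}\label{eq:ES}
\begin{split}
2\Var\Psi-w\leq\sum_jj\|\Psi^{(j)}\|^2&=\sum_i\E\Var(\Psi\mid Z_l,\ l\neq i)\\
&\leq\sum_i\E(\Psi-\Psi_i)^2\leq\frac43\E\{V(1-V)\one_D\}.
\end{split}
\end{equation}

To bound $w$, note that $\E\Psi\leq\E V\leq0.018$ and $\E_v\Psi\leq\E_vV\leq0.025$. So $\Psi^{(1)}=\sum_i\ell(Z_i)$, where $\ell(v)=\E_v\Psi-\E\Psi$ has mean zero and $|\ell|\leq0.025$. Its fourth moment is thus at most $3w^2+0.025^2w$. Since $w=\E(\Psi\Psi^{(1)})$ and $0\leq\Psi\leq1$, H\"older's inequality gives
\[
w^3\leq(\E\Psi)^3(3w+0.025^2).
\]
If $w\geq0.005$, this would give $w^2\leq3.125\times0.018^3<0.005^2$, a contradiction. Hence $3w+0.025^2\leq1/64$, and so $w\leq\E\Psi/4$.

We substitute this in \eqref{eq:ES}, along with $2(\E\Psi)^2\leq0.036\,\E\Psi$, $\Psi\leq V\one_D$ and $\Psi^2\geq(V^2-4\eps V)\one_D$. The result is
\[
\frac{10}3\E(V^2\one_D)\leq\Bigl(\frac43+0.25+0.036+0.008\Bigr)\E(V\one_D),
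\]
which implies the claim.
\end{proof}

\begin{lemma}\label{lem:point}
If $2B\eps\geq1$, then $G\leq(1-2V)^2+0.04V$ on $D$.
\end{lemma}

\begin{proof}
Condition on $Z$, with $V>\eps$. Let $M$ be the number of subsamples that do not select $k$, so that $G=\P(M\leq2B\eps)$. It is a sum of $B$ i.i.d.\ variables with values in $\{0,1,2\}$ and mean $2V$. Its variance $\sigma^2$ therefore satisfies $2BV(1-2V)\leq\sigma^2\leq4BV$. Let $Y=M-2BV$.

If $V\leq0.005$, then $\sigma^2\geq0.99$, so $\E Y^4\leq3\sigma^4+4\sigma^2\leq8\sigma^4$. By the Cauchy--Schwarz and H\"older inequalities,
\[
\P(Y>0)\geq\frac{(\E|Y|)^2}{4\sigma^2}\geq\frac{\sigma^4}{4\E Y^4}\geq\frac1{32}.
\]
Hence $G\leq31/32<0.98\leq(1-2V)^2$.

If $V>0.005$, then $V-\eps\geq0.8V$, and Chebyshev's inequality gives
\[
G\leq\frac{V}{B(V-\eps)^2}\leq\frac{2\eps}{0.64V}\leq\frac{0.0032}{V}.
\]
This is at most $(1-2V)^2$ for $V\in[0.005,0.4]$, and at most $0.04V$ for $V\geq0.4$.
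\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose, for a contradiction, that $\tau^2\E G>\alpha^2$, or equivalently that $\E(\tau^2G-W)>0$. If $2B\eps<1$, then CPSS requires all $2B$ subsamples to select $k$, so $G=W^B\leq W$, which is impossible. Thus $2B\eps\geq1$.

Given $Z$, the law of the number of selections in a pair is determined by $U$ and $W$, and $G$ is a fixed polynomial in them. So $\E(\tau^2G-W)$ is continuous in $h\in L^1(\mu^m)$. Replace $h$ by its conditional expectation given the cells of a sufficiently fine finite partition of the sample space. This preserves symmetry and the strict inequality, so we may assume that the sample space is finite.

Now fix $h$ and, in the manner of \citet{MS}, choose $\mu$ to maximise the polynomial $\E(\tau^2G-W)$ over the probability simplex. From here on, $\alpha$ and all expectations refer to this $\mu$. The partial derivative with respect to $\mu(v)$ is $n\E_v(\tau^2G-W)$. These derivatives agree on the support of $\mu$, and their $\mu$-average is positive. Hence
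\begin{equation}\label{eq:lag}
\tau^2\E_vG>\E_vW\qquad\text{for every $v$ in the support.}
\end{equation}

Put $t=1-2\eps$. By \eqref{eq:GT} and Markov's inequality for the second factorial moment,
\[
G\leq\frac{B(B-1)W^2}{Bt(Bt-1)}\leq\frac{W^2}{1-4\eps},
\]
where the last step uses $B/(B-1)\leq1/t$. Since $(1-4\eps)/\tau^2\geq0.9979$, \eqref{eq:lag} implies the hypothesis of Lemma~\ref{lem:dense}. Lemma~\ref{lem:poin} therefore applies. Combining it with Lemma~\ref{lem:point},
\[
\E(G\one_D)\leq\E\bigl[\{1-2V+4(V^2-0.49V)\}\one_D\bigr]\leq\E\{(1-2V)\one_D\}\leq\E\{(2U/\tau-1)\one_D\}.
\]
Off $D$ we have $U\geq\tau$, and so $G\leq1\leq2U/\tau-1$. Adding the two parts,
\[
\E G\leq2\alpha/\tau-1\leq\alpha^2/\tau^2,
\]
which is the required contradiction.

For optimality, Lemma~\ref{lem:ex} with $a=1$ gives $C^*(B,\tau)\geq s^{-2}\,\P\{\Bin(2B,s)\geq2B\tau\}$. If $\tau<1$, take $s>\tau$, let $B\to\infty$ and then let $s\downarrow\tau$. If $\tau=1$, take $s=1$.
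\end{proof}

\begin{thebibliography}{99}
\small
\bibitem[Alon et al.(2012)]{AFH} Alon, N., Frankl, P., Huang, H., R\"odl, V., Ruci\'nski, A. and Sudakov, B. (2012) Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels. \emph{J. Combin. Theory Ser. A}, 119, 1200--1215.

\bibitem[Beckey et al.(2026)]{BJW} Beckey, J., Jeronimo, F. G. and Wu, P. (2026) An optimal analysis of the product test. arXiv:2607.21477.

\bibitem[Beinrucker et al.(2016)]{BDB} Beinrucker, A., Dogan, \"U. and Blanchard, G. (2016) Extensions of stability selection using subsamples of observations and covariates. \emph{Statist. Comput.}, 26, 1059--1077.

\bibitem[Efron and Stein(1981)]{ES} Efron, B. and Stein, C. (1981) The jackknife estimate of variance. \emph{Ann. Statist.}, 9, 586--596.

\bibitem[Erd\H{o}s and Gallai(1959)]{EG} Erd\H{o}s, P. and Gallai, T. (1959) On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 10, 337--356.

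\bibitem[Feige(2006)]{Feige} Feige, U. (2006) On sums of independent random variables with unbounded variance and estimating the average degree in a graph. \emph{SIAM J. Comput.}, 35, 964--984.

\bibitem[Finner(1992)]{Finner} Finner, H. (1992) A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.}, 20, 1893--1901.

\bibitem[Friedgut and Kahn(1998)]{FK} Friedgut, E. and Kahn, J. (1998) On the number of copies of one hypergraph in another. \emph{Israel J. Math.}, 105, 251--256.

\bibitem[Garnett(2020)]{Garnett} Garnett, B. (2020) Small deviations of sums of independent random variables. \emph{J. Combin. Theory Ser. A}, 169, 105119.

\bibitem[Gavinsky et al.(2015)]{GLSS} Gavinsky, D., Lovett, S., Saks, M. and Srinivasan, S. (2015) A tail bound for read-$k$ families of functions. \emph{Random Structures Algorithms}, 47, 99--108.

\bibitem[Harrow and Montanaro(2013)]{HM} Harrow, A. W. and Montanaro, A. (2013) Testing product states, quantum Merlin--Arthur games and tensor optimization. \emph{J. ACM}, 60, article 3.

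\bibitem[Hoeffding and Shrikhande(1955)]{HS} Hoeffding, W. and Shrikhande, S. S. (1955) Bounds for the distribution function of a sum of independent, identically distributed random variables. \emph{Ann. Math. Statist.}, 26, 439--449.

\bibitem[Meinshausen and B\"uhlmann(2010)]{MB} Meinshausen, N. and B\"uhlmann, P. (2010) Stability selection. \emph{J. Roy. Statist. Soc. Ser. B}, 72, 417--473.

\bibitem[Melikechi and Miller(2025)]{MM} Melikechi, O. and Miller, J. W. (2025) Integrated path stability selection. \emph{J. Amer. Statist. Assoc.}; arXiv:2403.15877.

\bibitem[Motzkin and Straus(1965)]{MS} Motzkin, T. S. and Straus, E. G. (1965) Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.}, 17, 533--540.

\bibitem[Nouraie et al.(2026)]{NZM} Nouraie, M., Zhu, H. and Muller, S. (2026) 2D stability selection: design jittering to exclude correlated irrelevant variables. arXiv:2605.02205.

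\bibitem[Ren et al.(2023)]{RWC} Ren, Z., Wei, Y. and Cand\`es, E. (2023) Derandomizing knockoffs. \emph{J. Amer. Statist. Assoc.}, 118, 948--958; arXiv:2012.02717.

\bibitem[Shah and Samworth(2013)]{SS} Shah, R. D. and Samworth, R. J. (2013) Variable selection with error control: another look at stability selection. \emph{J. Roy. Statist. Soc. Ser. B}, 75, 55--80; arXiv:1105.5578.

\bibitem[Soleimanifar and Wright(2022)]{SW} Soleimanifar, M. and Wright, J. (2022) Testing matrix product states. \emph{Proc. SODA 2022}; arXiv:2201.01824.

\bibitem[Soloff et al.(2024)]{SBW} Soloff, J. A., Barber, R. F. and Willett, R. (2024) Bagging provides assumption-free stability. \emph{J. Mach. Learn. Res.}, 25.
\end{thebibliography}

\end{document}
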